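\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\newcommand{\cpn}{\mathbb{P}^{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\LL}{\mathbb{L}_{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\ddc}{\tfrac{\sqrt{-1}}{2\pi}\partial\overline{\partial}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Jac}{Jac}
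\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[The CM polarization and discriminants]{The CM Polarization and the Discriminant of a Linear Section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C55; Secondary: 14D06, 14C05}
\keywords{K-energy, CM polarization, Futaki invariant, Hurwitz form, Mahler measure}

\begin{abstract}
Paul and Tian proved that the K-energy is a singular metric on the refined CM polarization, and deduced its asymptotics along one parameter subgroups. We give an elementary proof. The metric is written down from the Mahler measures of two polynomials: the Chow form, and the discriminant of a zero dimensional linear section. The correction to the generalized Futaki invariant is the order of vanishing of this discriminant.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of results}
Put $G=SL(N+1,\C)$. We fix a family with the following properties.
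\begin{enumerate}
\item $S$ is a normal complex projective $G$-variety, and $\X\subset S\times\cpn$ is a $G$-invariant closed subscheme.
\item The projection $p:\X\to S$ is flat. Its fibers $\X_z$ have pure dimension $n\geq1$ and Hilbert polynomial $P(m)=\frac{d}{n!}\left(m^n+\frac{\mu}{2}m^{n-1}+\cdots\right)$.
\item The set $\Delta$ of points with singular fiber is not all of $S$.
\end{enumerate}
These include the families of Paul and Tian \cite{PT2}, in which $\X$ and $S$ are smooth and every fiber is embedded by a complete linear system. The number $\mu$ is the average scalar curvature of a smooth fiber.

The CM polarization is defined through a theorem of Knudsen and Mumford (\cite{KM}; see also \cite[\S2]{PT1}). It says that there are line bundles $\cM_j$ on $S$ with
\begin{align}\label{km}
\det p_*\cO(m)\cong\bigotimes_{j=0}^{n+1}\cM_j^{\binom mj}\qquad(m\gg0),
\end{align}
and that $\cM_{n+1}$ is the pullback of the hyperplane bundle under the morphism which sends $z$ to the Chow form of the cycle of $\X_z$. Each $\cM_j$ is an integral combination of the left hand sides of \eqref{km}, and so it is $G$-linearized. Since $S$ is projective and $G$ has no nontrivial characters, linearizations on $S$ are unique. All isomorphisms between such bundles are therefore equivariant.

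\begin{definition}[The refined CM polarization \cite{PT1}]
\begin{align*}
\LL:=\cM_{n+1}^{\,n(n+1)+\mu}\otimes\cM_n^{-2(n+1)}.
\end{align*}
\end{definition}
Fractional exponents are understood by passing to a tensor power. In \cite{PT2} the bundle $\cO(1)$ may be twisted by a line bundle $\mathcal A$ from $S$. This multiplies $\cM_{n+1}$ by $\mathcal A^{d(n+1)}$ and $\cM_n$ by $\mathcal A^{d(n(n+1)+\mu)/2}$, so it does not change $\LL$.

Let $\om$ be the Fubini--Study form and let $\vp_\sigma(x)=\log(|\sigma x|^2/|x|^2)$ for $\sigma\in G$. For $z\notin\Delta$ we write $\nu_z$ for the K-energy of $(\X_z,\om)$. Our aim is a short proof of Theorem 1 of \cite{PT2} and its corollaries.

\begin{theorem}[The K-energy as a singular metric]\label{main}
Given a continuous Hermitian metric $\|\ \|$ on $\LL^{-1}$, there is a continuous function $\Psi_S:S\to[-\infty,\infty)$ such that
\begin{align}\label{identity}
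d(n+1)\,\nu_z(\vp_\sigma)=\log\frac{e^{(n+1)\Psi_S(\sigma z)}\,\|\sigma\xi\|^2}{e^{(n+1)\Psi_S(z)}\,\|\xi\|^2}
\end{align}
whenever $z\in S\setminus\Delta$, $\sigma\in G$ and $0\neq\xi\in\LL^{-1}|_z$. The function $\Psi_S$ is bounded above, and $\Psi_S(z)=-\infty$ exactly when the cycle of $\X_z$ has a multiple component.
\end{theorem}

Let $\lambda$ be a one parameter subgroup of $G$ and let $z_0=\lim_{t\to0}\lambda(t)z$. Denote by $w_\lambda(m)$ the weight of $\lambda$ on $\det H^0(\X_{z_0},\cO(m))$.

\begin{definition}[Donaldson \cite{Do}]
The generalized Futaki invariant $F_1(\lambda)$ is the coefficient of $m^{-1}$ in the expansion of $w_\lambda(m)/(mP(m))$ for large $m$.
\end{definition}

\begin{corollary}[Asymptotics of the K-energy]\label{asym}
Let $z\in S\setminus\Delta$. As $t\to0$,
\begin{align*}
d\,\nu_z(\vp_{\lambda(t)})-\Psi_S(\lambda(t)z)&=2d\,F_1(\lambda)\log|t|^2+O(1),\\
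\Psi_S(\lambda(t)z)&=\psi(\lambda)\log|t|^2+O(1).
\end{align*}
Here $\psi(\lambda)$ is a nonnegative integer. It is positive if and only if the cycle of $\X_{z_0}$ has a multiple component.
\end{corollary}

\begin{corollary}\label{sign}
Let $z\in S\setminus\Delta$. If $\nu_z$ is bounded below, then $F_1(\lambda)\leq0$ for all $\lambda$. Suppose in addition that $\X$ and $S$ are smooth, that no fiber is a subscheme of a hyperplane, that $\X_z$ is connected, and that $\nu_z$ is proper. Then $F_1(\lambda)<0$ for all nontrivial $\lambda$.
\end{corollary}

\begin{remark}
The statements in \cite{PT2} suppress some constants, which we have restored. The term $\Psi_S(z)$ in \eqref{identity} is omitted there. It is independent of $\sigma$, and the case $\sigma=1$ shows that it is needed. There $F_1(\lambda)$ is also identified with the weight of $\lambda$ on $\LL^{-1}|_{z_0}$. With our sign convention for $w_\lambda(m)$, this weight is $2d(n+1)F_1(\lambda)$. Finally, we read ``nonnegative'' in \cite[Corollary 2]{PT2} as ``nonpositive''.
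\end{remark}

\begin{remark}
Every smooth $X\subset\cpn$ is a fiber of a family as above: take for $S$ the normalization of the closure of its orbit in the Hilbert scheme. Also, \eqref{identity} determines $\Psi_S$ on each orbit in $S\setminus\Delta$ up to a constant, so $\psi(\lambda)$ does not depend on how $\Psi_S$ is constructed.
\end{remark}

\subsection{Background and motivation}
The earlier work closest to this paper is the following.

\smallskip\noindent
i) 1992--1997. Ding and Tian \cite{DT} relate the slope of the K-energy to the Futaki invariant of a normal limit. Tian \cite[\S8]{Ti} introduces the singular metric and the function $\Psi_S$, defined as a fiber integral.

\smallskip\noindent
ii) 2006. Paul and Tian \cite{PT2} prove the results above for smooth $\X$ and $S$. They use Grothendieck--Riemann--Roch, Bott--Chern classes, a growth estimate for a pluriharmonic function on $G$, and the behavior of fiber integrals near singular fibers.

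\smallskip\noindent
iii) 2006. Phong, Ross and Sturm \cite{PRS} give a second approach for smooth total spaces, by identifying $\cM_{n+1}$ and $\cM_n^2$ with Deligne pairings and using the metrics on these pairings. They cut the family down to relative dimension zero, use the discriminant there, and show that the resulting isomorphism does not depend on the cuts.

\smallskip\noindent
iv) 2008--2014. Paul \cite[Theorem A]{Pa} expresses the K-energy of a single smooth variety through its Chow form and its hyperdiscriminant. Kapadia \cite{Ka} derives this formula from Deligne pairings, with Mahler measures as the norms, and links the discriminant to $\cM_n$ through \cite{PRS}. Sturmfels \cite{St} names the same polynomial the Hurwitz form and studies its reduced degenerations.

\smallskip\noindent
v) 2016. Boucksom, Hisamoto and Jonsson \cite[Theorem A]{BHJ} find the slope of the K-energy for every ample test configuration. They use the continuity of metrics on Deligne pairings, resolution of singularities, and estimates for integrals near a normal crossing fiber.

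\smallskip
We borrow the discriminant of a zero dimensional section from iii), but we regard the cuts as variables. The discriminant then becomes a polynomial attached to \emph{every} fiber, and Bertini's theorem tells us when this polynomial is zero (Proposition \ref{disc}). The other ingredient is Paul's formula (Proposition \ref{energy}). We do not quote it, but prove it from Green's identity on a curve by averaging over linear forms. These two proofs, and their use for Theorem \ref{main}, are the contribution of this paper.

The gain is that no analysis takes place on the total space or near a singular fiber. The continuity of $\Psi_S$, its upper bound and its logarithmic poles are read off in a finite dimensional space of polynomials. None of the tools listed in ii) and v) is needed, nor are Deligne pairings. Apart from the Knudsen--Mumford theorem, which enters the statement, we use only textbook facts.

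\section{Algebraic potentials and Mahler measures}
Let $X\subset\cpn$ be smooth of pure dimension $n$ and degree $d$. We normalize $\om=\ddc\log|x|^2$, write $\om_\vp=\om+\ddc\vp$, and put $\om_\sigma=\om_{\vp_\sigma}=\sigma^*\om$. The K-energy $\nu$ is determined by $\nu(0)=0$ and
\begin{align*}
d\,\dot\nu=-\int_X\dot\vp\,\big(n\Ric(\om_\vp)-\mu\,\om_\vp\big)\,\om_\vp^{n-1}.
\end{align*}
Put $E(\vp)=\sum_{j=0}^n\int_X\vp\,\om_\vp^j\,\om^{n-j}$. The formula of Chen and Tian (see \cite{Ch}) is
\begin{align}\label{ct}
d\,\nu(\vp)=\int_X\log\frac{\om_\vp^n}{\om^n}\,\om_\vp^n-\sum_{j=0}^{n-1}\int_X\vp\,\Ric(\om)\,\om_\vp^j\,\om^{n-1-j}+\frac{\mu}{n+1}E(\vp).
\end{align}
Indeed, the three terms vary by the integrals of $\dot\vp\,\om_\vp^{n-1}$ against $n\Ric(\om)-n\Ric(\om_\vp)$, $-n\Ric(\om)$ and $\mu\,\om_\vp$ respectively.

Let $W$ be the space of linear forms on $\C^{N+1}$, and let $\E$ denote the mean for the standard complex Gaussian measure on $W^k$. For a function $F$ on $W^k$ put $F^\sigma(u)=F(u\sigma)$, where $u\sigma=(u_1\circ\sigma,\dots,u_k\circ\sigma)$. The \emph{Mahler measure} of a homogeneous polynomial $F$ is
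\begin{align*}
\mm(F):=\E\log|F(u)|^2,\qquad \mm(0):=-\infty.
\end{align*}
We recall a well known property.

\begin{lemma}\label{mahler}
On homogeneous polynomials of a fixed degree $l$, the function $\mm$ is finite and continuous away from $0$. Moreover $\mm(F)=\log\|F\|^2+O(1)$ for any norm on this space.
\end{lemma}
\begin{proof}
Given $F_0\neq0$, choose unitary coordinates $\zeta_i$ in which the coefficient of $\zeta_1^l$ in $F_0$ is nonzero. Every $F$ near $F_0$ factors as $c\prod_{i=1}^l(\zeta_1-\rho_i)$, where $c$ is bounded away from $0$ and the $\rho_i$ depend on the other coordinates. The negative part of $\log|\zeta_1-\rho|$ is bounded in $L^2$, uniformly in $\rho\in\C$. Also $\log|F|\leq C+l\log|\zeta|$. So $\log|F|$ stays bounded in $L^2$. As $F\to F_0$ it converges almost everywhere, and hence in $L^1$. The last assertion follows from $\mm(cF)=\log|c|^2+\mm(F)$ and the compactness of the unit sphere.
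\end{proof}

The next lemma turns a product formula into an energy formula.

\begin{lemma}\label{average}
Let $k$ be $n$ or $n+1$, and let $\eta$ be a smooth form of type $(n+1-k,n+1-k)$ on $X$. Let $\Phi$ be a symmetric function on $W^k$ such that $\Phi$ and $\Phi^\sigma$ are integrable. Assume that for almost all $v,w\in W$ and $u'\in W^{k-1}$,
\begin{align}\label{poisson}
\Phi(v,u')-\Phi(w,u')=\int_{X\cap\{u'=0\}}\log|v/w|^2\;\eta .
\end{align}
Then
\begin{align*}
\E\,\Phi^\sigma-\E\,\Phi=\sum_{j=0}^{k-1}\int_X\vp_\sigma\,\eta\;\om_\sigma^j\,\om^{k-1-j}.
\end{align*}
\end{lemma}
\begin{proof}
By unitary invariance, $\E\log|w(x)|^2=\log|x|^2+\mathrm{const}$. Hence $\E\log|v\sigma/w|^2=\vp_\sigma$. Applying $\ddc$ and the Poincar\'e--Lelong formula gives Crofton's formulas, as currents on any smooth projective $Y\subset\cpn$:
\begin{align}\label{crofton}
\E\,[Y\cap\{w=0\}]=\om,\qquad \E\,[Y\cap\{v\sigma=0\}]=\om_\sigma .
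\end{align}
Take $2k$ independent Gaussian forms $v_i,w_i$. Pass from $(w_1,\dots,w_k)$ to $(v_1\sigma,\dots,v_k\sigma)$ by changing one entry at a time. At step $j+1$ the change in $\Phi$ is given by \eqref{poisson}, where $u'$ consists of $j$ forms $v_i\sigma$ and $k-1-j$ forms $w_i$. Average first over $v_{j+1},w_{j+1}$, and then over the entries of $u'$ one by one, using \eqref{crofton}. The result is the term of index $j$ in the sum. Fubini's theorem applies because $\E\big|\log|v\sigma/w|^2\big|$ is bounded on $X$ and general linear sections of $X$ have volume $d$.
\end{proof}

A Chow form $R$ of $X$ is a homogeneous polynomial on $W^{n+1}$, and $|R|$ is symmetric. For general $u'\in W^n$, the polynomial $w\mapsto R(w,u')$ is a nonzero multiple of $\prod_{x\in X\cap\{u'=0\}}w(x)$; see \cite[Chapter 3, \S2]{GKZ}. So $\Phi=\log|R|^2$ satisfies \eqref{poisson} with $\eta=1$. We recover an identity familiar from the theory of heights (see Philippon \cite{Ph} and Zhang \cite{Zh}):
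\begin{align}\label{chow}
\mm(R^\sigma)-\mm(R)=E(\vp_\sigma).
\end{align}

\section{Singular Hermitian metrics}
\subsection{Proof of Theorem \ref{main}}
Set
\begin{align*}
\cR:=\cM_{n+1},\qquad \cD:=\cM_{n+1}^{2n}\otimes\cM_n^{-2},\qquad\gamma:=n-\frac{\mu}{n+1}.
\end{align*}
Comparing exponents gives
\begin{align}\label{split}
\LL=(\cD\otimes\cR^{-\gamma})^{n+1}.
\end{align}
A nonzero vector $b\in\cR^{-1}|_z$ is a Chow form $R_b\neq0$ of the cycle of $\X_z$, and $R_{\sigma b}=R_b^\sigma$. The vectors of $\cD^{-1}$ also give polynomials. For $u\in W^n$ write $Z_{z,u}$ for the scheme $\X_z\cap\{u_1=\dots=u_n=0\}$.

Recall that a finite flat algebra with local basis $e_1,\dots,e_d$ has discriminant $\det(\Tr(e_ie_j))$. This commutes with base change, and it vanishes exactly where the fiber is not reduced.

\begin{proposition}[The discriminant of a linear section]\label{disc}
There is a morphism $a\mapsto D_a$, linear on the fibers, from $\cD^{-1}$ to the space of homogeneous polynomials of some fixed degree on $W^n$. For $0\neq a\in\cD^{-1}|_z$ it has the following properties.
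\begin{enumerate}
\item[i)] $D_{\sigma a}=D_a^\sigma$ for $\sigma\in G$, and $D_a(gu)=\det(g)^rD_a(u)$ for $g\in GL(n,\C)$, where $r$ is a fixed integer.
\item[ii)] $D_a=0$ if and only if the cycle of $\X_z$ has a multiple component.
\item[iii)] If $z\notin\Delta$, those schemes $Z_{z,u}$ which are finite form a flat family over an open subset of $W^n$. Its discriminant is locally $D_a$ times a unit.
\end{enumerate}
\end{proposition}

\begin{proposition}[Paul's formula]\label{energy}
Let $z\notin\Delta$, and let $D=D_a$ and $R=R_b$ for nonzero vectors $a,b$ over $z$. Then
\begin{align*}
d\,\nu_z(\vp_\sigma)=\mm(D^\sigma)-\mm(D)-\gamma\big(\mm(R^\sigma)-\mm(R)\big).
\end{align*}
\end{proposition}

The propositions are proved in \S\ref{s:disc} and \S\ref{s:energy}. We first deduce the main results.

For any $z\in S$ choose nonzero $a\in\cD^{-1}|_z$ and $b\in\cR^{-1}|_z$. By \eqref{split}, $\xi=(a\otimes b^{-\gamma})^{n+1}$ lies in $\LL^{-1}|_z$. Define
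\begin{align}\label{Psi}
\Psi_S(z):=\mm(D_a)-\gamma\,\mm(R_b)-\frac1{n+1}\log\|\xi\|^2 .
\end{align}
This is unchanged when $a$ or $b$ is rescaled. Let $a$ and $b$ be local frames. Lemma \ref{mahler} shows that $\Psi_S:S\to[-\infty,\infty)$ is continuous and that, locally on $S$,
\begin{align}\label{pole}
\Psi_S=\log\|D_a\|^2+O(1).
\end{align}
It is bounded above because $S$ is compact, and Proposition \ref{disc} ii) identifies its poles. Now compute $\Psi_S(\sigma z)$ from the vectors $\sigma a$ and $\sigma b$. For $z\notin\Delta$, equivariance and Proposition \ref{energy} give
\begin{align*}
\Psi_S(\sigma z)-\Psi_S(z)=d\,\nu_z(\vp_\sigma)-\frac1{n+1}\log\frac{\|\sigma\xi\|^2}{\|\xi\|^2}.
\end{align*}
This is \eqref{identity}, and Theorem \ref{main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{asym}]
The map $t\mapsto\lambda(t)z$ extends to a morphism $\C\to S$ with $0\mapsto z_0$. Let $a(t)$ be a holomorphic frame of $\cD^{-1}$ along it, near $t=0$. The coefficients of $D_{a(t)}$ are holomorphic in $t$, and $D_{a(t)}\neq0$ for $t\neq0$. So \eqref{pole} gives the second expansion, with
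\begin{align*}
\psi(\lambda)=\operatorname{ord}_{t=0}D_{a(t)} .
\end{align*}
By Proposition \ref{disc} ii), this is positive exactly when the cycle of $\X_{z_0}$ has a multiple component.

Let $\beta_j$ be the weight of $\lambda$ on $\cM_j|_{z_0}$. By \eqref{km},
\begin{align*}
w_\lambda(m)=\sum_j\beta_j\binom mj=\frac{1}{n!}\Big(\frac{\beta_{n+1}}{n+1}\,m^{n+1}+\big(\beta_n-\tfrac n2\beta_{n+1}\big)m^n+\cdots\Big).
\end{align*}
Dividing by $mP(m)$, we find
\begin{align*}
2d(n+1)F_1(\lambda)=2(n+1)\beta_n-\big(n(n+1)+\mu\big)\beta_{n+1}.
\end{align*}
The right hand side is the weight $\beta$ of $\lambda$ on $\LL^{-1}|_{z_0}$. Thus $t^{-\beta}\lambda(t)\xi$ has a nonzero limit, and $\log\|\lambda(t)\xi\|^2=\beta\log|t|^2+O(1)$. Inserting this in \eqref{identity} gives the first expansion.
\end{proof}

\begin{example}[Plane conics]
Let $\X_z=\{x_0^2+x_1^2+x_2^2=0\}$ and $\lambda(t)=\operatorname{diag}(t^2,t^{-1},t^{-1})$. Then $\lambda(t)\X_z=\{x_0^2+t^6(x_1^2+x_2^2)=0\}$ tends to a double line. On a general line this quadratic form has discriminant of order $6$ in $t$, so $\psi(\lambda)=6$. From $w_\lambda(m)=4\binom m2$ and $P(m)=2m+1$ we get $F_1(\lambda)=-\frac32$. Hence $2dF_1(\lambda)+\psi(\lambda)=0$, and the K-energy stays bounded. This agrees with \eqref{ct}, because $\vp_{\lambda(t)}+\log|t|^2$ converges smoothly on $\X_z$.
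\end{example}

\subsection{The discriminant of a linear section}\label{s:disc}
We prove Proposition \ref{disc}. Let $U\subset S\times W^n$ be the set of $(z,u)$ such that $Z_{z,u}$ is finite and $\X_z$ is Cohen--Macaulay at the points of $Z_{z,u}$. It is open, by properness and \cite[12.1.1]{EGA}. (When $\X$ and $S$ are smooth, the fibers are local complete intersections and the second condition can be ignored.)

\emph{The complement of $U$ has codimension at least two.} If $Z_{z,u}$ is infinite, then some $u_i$ vanishes on a positive dimensional component of $\X_z\cap\{u_1=\dots=u_{i-1}=0\}$. This imposes at least two linear conditions on $u_i$. The second condition can fail only for $z\in\Delta$. Even then it holds for general $u$, because $\X_z$ is Cohen--Macaulay outside a closed set of dimension less than $n$.

Let $q:Z\to U$ be the family of the $Z_{z,u}$. At the points of $Z$, the $u_i$ form a regular sequence on the fibers of $p$. Hence $q$ is finite and flat, and the Koszul complex
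\begin{align*}
0\to\cO(m-n)\to\cdots\to\cO(m-j)^{\oplus\binom nj}\to\cdots\to\cO(m)\to\cO_Z(m)\to0
\end{align*}
is exact on $\X\times_SU$; see \cite[11.3.8]{EGA}. For $m\gg0$ its direct image on $U$ is also exact. Take determinants. The $n$-th backward difference of $\binom mj$ is $m-n$ for $j=n+1$, is $1$ for $j=n$, and is $0$ for $j<n$. So \eqref{km} gives, on $U$,
\begin{align}\label{koszul}
\det q_*\cO_Z(m)\cong\cM_{n+1}^{m-n}\otimes\cM_n\qquad(m\gg0).
\end{align}
Locally on $U$, a linear form $w$ trivializes $\cO_Z(1)$ and so identifies $\det q_*\cO_Z$ with $\det q_*\cO_Z(m)$. Another choice $w'$ changes this identification by the $m$-th power of the determinant of multiplication by $w'/w$. Therefore $\det q_*\cO_Z(m)\cong\det q_*\cO_Z\otimes\mathcal N^m$ for a fixed line bundle $\mathcal N$. Both sides of \eqref{koszul} are thus affine functions of $m$ with values in $\operatorname{Pic}(U)$, and \eqref{koszul} holds for $m=0$ as well. We obtain
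\begin{align*}
(\det q_*\cO_Z)^{-2}\cong\cD|_U .
\end{align*}
The expression $\det(\Tr(e_ie_j))\,(e_1\wedge\dots\wedge e_d)^{-2}$ is independent of the local basis of $q_*\cO_Z$, so it is a section of $\cD$ over $U$. Since $S\times W^n$ is normal, it extends to a section
\begin{align*}
\mathbf D\in H^0(S\times W^n,\cD)=H^0(S,\cD)\otimes\C[W^n].
\end{align*}
Put $D_a(u)=\langle a,\mathbf D(z,u)\rangle$. Property iii) holds by construction.

If the cycle of $\X_z$ has no multiple component, then $\X_z$ is generically smooth. By Bertini's theorem a general $Z_{z,u}$ is reduced and lies in the smooth locus, so $D_a\neq0$. Conversely, if $D_a\neq0$ then a general $Z_{z,u}$ is finite and reduced. At its points, the $n$ forms $u_i$ generate the maximal ideal of the $n$ dimensional local ring of $\X_z$, so these are smooth points of $\X_z$. Every component of $\X_z$ contains one of them, and hence has multiplicity one. This proves ii).

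The group $G\times GL(n,\C)$ acts by $(z,u)\mapsto(\sigma z,gu\sigma^{-1})$. It preserves $U$ and $Z$, and hence the divisor of $\mathbf D$. The units on $S\times W^n$ are constant, so the group multiplies $\mathbf D$ by a character. This character is trivial on $G$ and is a power of the determinant on $GL(n,\C)$. This proves i) and the homogeneity of $D_a$. \qed

\subsection{A product formula for the discriminant}\label{s:energy}
We prove Proposition \ref{energy}. Write $X=\X_z$. At a point $x\in X$ where $u\in W^n$ vanishes, the Jacobian
\begin{align*}
\Jac_X(u):=\dd u_1\wedge\dots\wedge\dd u_n
\end{align*}
is a well defined vector of $K_X(n)|_x$. (It is also used in \cite{Ka}.) The Fubini--Study metrics on $X$ and $\cO(1)$ give $K_X(n)$ a metric with curvature $\theta:=n\om-\Ric(\om)$. For general $u$ put
\begin{align*}
Q_X(u):=\sum_{x\in X\cap\{u=0\}}\log|\Jac_X(u)|^2(x).
\end{align*}
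We shall see that $Q_X$ accounts for the first term of \eqref{ct}, and $\log|D|^2-Q_X$ for the second.

\begin{lemma}\label{product}
The symmetric function $\Phi=\log|D|^2-Q_X$ on $W^n$ satisfies \eqref{poisson} with $\eta=\theta$.
\end{lemma}
\begin{proof}
For general $(v,w,u')$ the curve $C=X\cap\{u'=0\}$ is cut out transversally, and $v,w$ have simple and disjoint zeros on it. So $f=v/w:C\to\mathbb P^1$ is finite, and its ramification divisor $B$ avoids the zeros of $v$ and $w$. The fiber of $f$ over $t\in\C$ is the linear section defined by $(v-tw,u')$.

The discriminant of $y^e=t$ vanishes to order $e-1$. By Proposition \ref{disc} iii), the roots of $t\mapsto D(v-tw,u')$ are therefore the numbers $f(y)$, $y\in B$, counted with multiplicity. Since $D$ is homogeneous in its first argument and $D(w,u')\neq0$, the leading coefficient of this polynomial is $\pm D(w,u')$. Setting $t=0$ gives
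\begin{align}\label{branch}
\log|D(v,u')|^2-\log|D(w,u')|^2=\sum_{B}\log|f|^2 .
\end{align}

Now $B$ is the divisor of the holomorphic section
\begin{align*}
s=(w\,\dd v-v\,\dd w)\wedge\dd u_2\wedge\dots\wedge\dd u_n
\end{align*}
of $K_X(n+1)|_C$, where $u'=(u_2,\dots,u_n)$. This bundle has curvature $\theta+\om$. For meromorphic sections $s_1,s_2$ of Hermitian line bundles on $C$ with disjoint divisors, Green's identity says that $\int_C\log|s_1|^2\,\ddc\log|s_2|^2$ is symmetric in $s_1,s_2$. This is the metric form of Weil reciprocity. Apply it, with the Poincar\'e--Lelong formula, to the pairs $(f,s)$ and $(v,w)$:
\begin{align*}
\sum_B\log|f|^2-\int_C\log|f|^2\,(\theta+\om)&=\sum_{v=0}\log|s|^2-\sum_{w=0}\log|s|^2,\\
-\int_C\log|f|^2\,\om&=\sum_{v=0}\log|w|^2-\sum_{w=0}\log|v|^2 .
\end{align*}
We have $s/w=\Jac_X(v,u')$ where $v=0$, and $s/v=-\Jac_X(w,u')$ where $w=0$. Subtracting the second line from the first therefore gives
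\begin{align*}
\sum_B\log|f|^2-\int_C\log|f|^2\,\theta=Q_X(v,u')-Q_X(w,u').
\end{align*}
Together with \eqref{branch}, this is \eqref{poisson}.
\end{proof}

The next computation is the usual Kac--Rice argument; compare Shub and Smale \cite{SS}.

\begin{lemma}\label{universal}
$Q_X$ is integrable, and $\E\,Q_X=c_nd$ with $c_n$ depending only on $n$.
\end{lemma}
\begin{proof}
Pull the Gaussian volume form of $W^n$ back to the manifold $\{(x,u)\in X\times W^n:u(x)=0\}$. Then $\E\,Q_X$ is the integral of $\log|\Jac_X(u)|^2$ against this form. We integrate first along the fiber over $x\in X$.

Choose unitary coordinates such that $x=[1:0:\dots:0]$ and $T_xX$ is spanned by $\partial/\partial x_1,\dots,\partial/\partial x_n$. Write $u_i=\sum_ja_{ij}x_j$ and $A=(a_{ij})_{1\leq i,j\leq n}$. At the points of the fiber,
\begin{align*}
a_{i0}=0,\qquad \dd a_{i0}=-\sum_{j=1}^na_{ij}\,\dd x_j,\qquad|\Jac_X(u)|^2=c\,|\det A|^2 .
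\end{align*}
So the fiber integral is $c'\,\E\big(|\det A|^2\log(c|\det A|^2)\big)\,\om^n$, where $A$ is a standard Gaussian matrix and $c,c'>0$ depend only on $n$. This mean converges absolutely, and $\int_X\om^n=d$.
\end{proof}

The map $\sigma:X\to\sigma X$ pulls $\Jac_{\sigma X}(u)$ back to $\Jac_X(u\sigma)$. Comparing the metrics on the canonical bundles and on $\cO(n)$, we get
\begin{align*}
|\Jac_X(u\sigma)|^2(x)=|\Jac_{\sigma X}(u)|^2(\sigma x)\cdot\frac{\om_\sigma^n}{\om^n}(x)\,e^{n\vp_\sigma(x)} .
\end{align*}
Take logarithms, sum over $X\cap\{u\sigma=0\}$, and average over $u$ using \eqref{crofton}. Lemma \ref{universal} gives $\E\,Q_{\sigma X}=\E\,Q_X$. Hence $Q_X^\sigma$ is integrable and
\begin{align*}
\E\,Q_X^\sigma-\E\,Q_X=\int_X\Big(\log\frac{\om_\sigma^n}{\om^n}+n\vp_\sigma\Big)\om_\sigma^n .
\end{align*}
By Lemmas \ref{product} and \ref{average},
\begin{align*}
\E\,\Phi^\sigma-\E\,\Phi=\sum_{j=0}^{n-1}\int_X\vp_\sigma\,\big(n\om-\Ric(\om)\big)\,\om_\sigma^j\,\om^{n-1-j}.
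\end{align*}
Add these two identities. The terms with the factor $n$ sum to $nE(\vp_\sigma)$, and the others are the first two terms of \eqref{ct}. Thus
\begin{align*}
\mm(D^\sigma)-\mm(D)=d\,\nu_z(\vp_\sigma)+\Big(n-\frac{\mu}{n+1}\Big)E(\vp_\sigma).
\end{align*}
In view of \eqref{chow}, this is Proposition \ref{energy}. The proofs of Theorem \ref{main} and Corollary \ref{asym} are now complete. \qed

\subsection{Properness and the sign of $F_1(\lambda)$}
We prove Corollary \ref{sign}. By Corollary \ref{asym},
\begin{align}\label{slope}
d\,\nu_z(\vp_{\lambda(t)})=\big(2dF_1(\lambda)+\psi(\lambda)\big)\log|t|^2+O(1).
\end{align}
A lower bound for $\nu_z$ therefore gives $2dF_1(\lambda)\leq-\psi(\lambda)\leq0$. This proves the first assertion, and also the second when $\psi(\lambda)>0$.

Suppose now that the additional hypotheses hold and that $\psi(\lambda)=0$. Write $X=\X_z$ and $I(\vp)=\frac1d\int_X\vp\,(\om^n-\om_\vp^n)$. Properness means that $\nu_z\geq h(J)$ for an increasing function $h$ tending to infinity, where Aubin's functional $J$ satisfies $J\geq I/(n+1)$; see \cite{Ti}. By \eqref{slope}, it is enough to show that $I(\vp_{\lambda(t)})\to\infty$.

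Choose linear coordinates in which $\lambda(t)=\operatorname{diag}(t^{m_0},\dots,t^{m_N})$ with $m_0\leq\dots\leq m_N$. Then $m_0<m_N$. For $|t|\leq1$ put $\phi_t=\vp_{\lambda(t)}-m_0\log|t|^2$, which has the same value of $I$. With $y=\lambda(t)x$, equivalence of norms gives
\begin{align*}
\phi_t(x)\geq\log\frac{|x_0|^2}{|x|^2}-C,\qquad
-\phi_t(x)\geq\log\frac{\sum_i|t|^{2(m_0-m_i)}|y_i|^2}{|y|^2}-C\geq-C'.
\end{align*}
As $X$ is connected and lies in no hyperplane, the first inequality bounds $\int_X\phi_t\,\om^n$ from below.

The limit $\X_{z_0}$ is a generically reduced local complete intersection, so it is reduced. It is not a subscheme of a hyperplane, so it has a point with $y_N\neq0$. By flatness, this point is a limit of points of $\lambda(t)X$. Lelong's lower bound for the volume of an analytic set in a ball then gives an $\varepsilon>0$ such that $\lambda(t)X\cap\{|y_N|>\varepsilon|y|\}$ has volume at least $\varepsilon$ for all small $t$. The second inequality now yields
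\begin{align*}
-\int_X\phi_t\,\om_{\lambda(t)}^n\geq\varepsilon\,(m_N-m_0)\log|t|^{-2}-C''.
\end{align*}
Hence $I(\vp_{\lambda(t)})\to\infty$, and $F_1(\lambda)<0$. \qed

\begin{remark}
For singular $\X$ the limit may have embedded components, and the strict inequality can fail. This is the phenomenon observed by Li and Xu \cite{LX}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BHJ} S. Boucksom, T. Hisamoto and M. Jonsson, \emph{Uniform K-stability and asymptotics of energy functionals in K\"ahler geometry}, J. Eur. Math. Soc. \textbf{21} (2019); arXiv:1603.01026.
\bibitem{Ch} X. X. Chen, \emph{On the lower bound of the Mabuchi energy and its application}, Int. Math. Res. Not. (2000), no. 12.
\bibitem{DT} W. Ding and G. Tian, \emph{K\"ahler--Einstein metrics and the generalized Futaki invariant}, Invent. Math. \textbf{110} (1992).
\bibitem{Do} S. K. Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. \textbf{62} (2002).
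\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.
\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).
\bibitem{Ka} H. M. Kapadia, \emph{Deligne pairings and discriminants of algebraic varieties}, arXiv:1312.7870.
\bibitem{KM} F. Knudsen and D. Mumford, \emph{The projectivity of the moduli space of stable curves I: preliminaries on ``det'' and ``Div''}, Math. Scand. \textbf{39} (1976).
\bibitem{LX} C. Li and C. Xu, \emph{Special test configuration and K-stability of Fano varieties}, Ann. of Math. \textbf{180} (2014).
\bibitem{Pa} S. T. Paul, \emph{Hyperdiscriminant polytopes, Chow polytopes, and Mabuchi energy asymptotics}, Ann. of Math. \textbf{175} (2012); arXiv:0811.2548.
\bibitem{PT1} S. T. Paul and G. Tian, \emph{CM stability and the generalized Futaki invariant I}, arXiv:math/0605278.
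\bibitem{PT2} S. T. Paul and G. Tian, \emph{CM stability and the generalized Futaki invariant II}, Ast\'erisque \textbf{328} (2009); arXiv:math/0606505.
\bibitem{Ph} P. Philippon, \emph{Sur des hauteurs alternatives I}, Math. Ann. \textbf{289} (1991).
\bibitem{PRS} D. H. Phong, J. Ross and J. Sturm, \emph{Deligne pairings and the Knudsen--Mumford expansion}, J. Differential Geom. \textbf{78} (2008); arXiv:math/0612555.
\bibitem{SS} M. Shub and S. Smale, \emph{Complexity of Bezout's theorem II: volumes and probabilities}, in Computational Algebraic Geometry, Progr. Math. \textbf{109}, Birkh\"auser, 1993.
\bibitem{St} B. Sturmfels, \emph{The Hurwitz form of a projective variety}, J. Symbolic Comput. \textbf{79} (2017); arXiv:1410.6703.
\bibitem{Ti} G. Tian, \emph{K\"ahler--Einstein metrics with positive scalar curvature}, Invent. Math. \textbf{130} (1997).
\bibitem{Zh} S. Zhang, \emph{Heights and reductions of semi-stable varieties}, Compositio Math. \textbf{104} (1996).
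\end{thebibliography}
\end{document}
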